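\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\matr}[1]{\mathbf{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\GF}[1]{\mathbb{F}_{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\iX}{\mathsf{X}}
\newcommand{\us}{\upsilon}
\DeclareMathOperator{\row}{row}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{On the Existence of Universally Decodable Matrices:\\
       A Proof by Geometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Universally decodable matrices (UDMs) protect a message of $N$ symbols from
  $\GF{q}$ that is sent over $L$ parallel channels, each of which may erase a
  final segment of its input. Ganesan and Vontobel proved that, for
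  $N \geq 2$, such matrices exist exactly when $L \leq q+1$. We give a short
  proof of this theorem, including their explicit construction. It rests on
  one identity: the difference of two geometric series is a constant multiple
  of their product. The identity brings the received rows directly into
  triangular form. No derivatives, root counting, or divisibility of
  polynomials are needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix a prime power $q$ and positive integers $L$ and $N$, and write
$[L] \defeq \{0, \ldots, L-1\}$. In the model of slow fading due to Tavildar
and Viswanath~\cite{TV}, the $\ell$-th of $L$ channels carries the vector
$\matr{A}_\ell \cdot \vect{u}$, where $\vect{u} \in \GF{q}^N$ is the message
and $\matr{A}_\ell$ is an $N \times N$ matrix. Each channel delivers only an
initial segment of its vector. The matrices are called universally decodable
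matrices (UDMs) if $\vect{u}$ can be recovered whenever $N$ symbols arrive in
total.

For which parameters is this possible? When $N = 1$ there is no restriction.
When $N \geq 2$, the main theorem of Ganesan and Vontobel~\cite{GV} says that
\begin{center}
  \emph{$(L,N,q)$-UDMs exist if and only if $L \leq q+1$.}
\end{center}
The bound was obtained by Ganesan and Boston~\cite{GB}, and the matching
construction~\cite{VG05,GV} uses Pascal matrices. It is essentially a code of
Rosenbloom and Tsfasman~\cite{RT}. UDMs are also the same objects as generating
matrices of digital $(0,N,L)$-nets, and in that language the result goes back
to Faure~\cite{Faure} and Niederreiter~\cite{N87}.

The construction has been verified in several ways. Faure uses a generalized
Vandermonde determinant. Niederreiter~\cite{N88} reads the rows as coefficients
of series, and excludes a linear relation by a degree estimate and the
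uniqueness of partial fractions. There are also variants based on extension
fields~\cite{HN} and on shift registers~\cite{CMPS,PSSW}, and recent treatments
of related Sobol' matrices~\cite{BCO,Hofer}. The simplest earlier proof that we
know is the root count of~\cite{GV}. It regards the message as a polynomial and
identifies the transmitted symbols with its Taylor coefficients at the points
of $\GF{q} \cup \{\infty\}$. It then translates vanishing coefficients into
multiple roots, and invokes the theorem that the multiplicities add up to at
most the degree. The Hasse derivatives in~\cite{GV} can be avoided by
expanding $u(\iX+\beta)$, but these three steps remain.

The proof below needs none of the three. We take the rows of each matrix to be
the powers of a geometric series. Repeated subtraction turns the received
powers into products, and products with $1, 2, 3, \ldots$ factors form a
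triangular matrix. The ingredients are classical. The description of the rows
is that of~\cite{N88}, up to a change of variable. The subtraction is Newton's
recursion for divided differences (see~\cite{deBoor}), and it is also a
familiar way to compute partial fractions. Newton interpolation has already
been used to decode these matrices~\cite{VG06}. Our contribution is only to
observe that this recursion, applied to the series, is by itself a complete
proof, with no interpolation theory behind it.

Sec.~\ref{sec:udm} gives the definition and the bound on $L$,
Sec.~\ref{sec:construction} gives the construction and its proof, and
Sec.~\ref{sec:conclusions} closes with some remarks. None of the cited results
is used in the proofs.

\section{Universally Decodable Matrices}
\label{sec:udm}

We write $\matr{I}_N$ for the identity matrix of size $N$, and $\matr{J}_N$ for
$\matr{I}_N$ turned upside down. Thus the first $r$ rows of $\matr{J}_N$ are
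the unit vectors of the last $r$ positions. Rows and columns are numbered from
$0$.

\begin{Definition}
  Matrices $\matr{A}_0, \ldots, \matr{A}_{L-1} \in \GF{q}^{N \times N}$ are
  \emph{$(L,N,q)$-UDMs} if the following holds for all non-negative integers
  $\us_0, \ldots, \us_{L-1}$ with sum $N$: taking the first $\us_\ell$ rows of
  $\matr{A}_\ell$ for every $\ell \in [L]$ gives a basis of $\GF{q}^N$.
\end{Definition}

We include the known proof of the bound for completeness. The same comparison
of two entries is used for rectangular matrices in~\cite{VG06}.

\begin{Theorem}
  \label{th:necessary}
  If $N \geq 2$ and $(L,N,q)$-UDMs exist, then $L \leq q+1$.
\end{Theorem}

\begin{proof}
  The choice $\us_0 = N$ shows that $\matr{A}_0$ is invertible. Multiplying all
  the matrices on the right by $\matr{A}_0^{-1} \matr{J}_N$, we may assume that
  $\matr{A}_0 = \matr{J}_N$. For $\ell \geq 1$, let the top row of
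  $\matr{A}_\ell$ begin with $a_\ell, b_\ell$. The choice $\us_0 = N-1$,
  $\us_\ell = 1$ gives $a_\ell \neq 0$. For distinct $\ell, m \geq 1$, the
  choice $\us_0 = N-2$, $\us_\ell = \us_m = 1$ gives
  $a_\ell b_m \neq a_m b_\ell$. So the $L-1$ ratios $b_\ell / a_\ell$ are
  distinct elements of $\GF{q}$.
\end{proof}

\section{An Explicit Construction of UDMs}
\label{sec:construction}

To a formal power series $f = \sum_k f_k \iX^k$ over $\GF{q}$ we attach the
vector $\row(f) \defeq (f_1, \ldots, f_N)$, which depends linearly on $f$.

\begin{Definition}
  For $\beta \in \GF{q}$ let
  \begin{align*}
    t_\beta
      \defeq \frac{\iX}{1 - \beta \iX}
      = \iX + \beta \iX^2 + \beta^2 \iX^3 + \cdots,
  \end{align*}
  and let $\matr{P}_\beta$ be the matrix with rows
  $\row(t_\beta), \row(t_\beta^2), \ldots, \row(t_\beta^N)$.
\end{Definition}

Putting two of these fractions over a common denominator gives
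\begin{align}
  t_\beta - t_\gamma = (\beta - \gamma) \, t_\beta \, t_\gamma.
  \label{eq:identity}
\end{align}

\begin{Theorem}
  \label{th:construction}
  The matrix $\matr{J}_N$ and the $q$ matrices $\matr{P}_\beta$,
  $\beta \in \GF{q}$, are $(q{+}1,N,q)$-UDMs.
\end{Theorem}

\begin{proof}
  Choose the first $\us_\beta$ rows of each $\matr{P}_\beta$, say $M \leq N$
  rows in all, and the first $N-M$ rows of $\matr{J}_N$. We must show that the
  span $W$ of these $N$ rows is $\GF{q}^N$.

  Make a list of length $M$ in which each $t_\beta$ occurs $\us_\beta$ times.
  If $f$ is the product of a non-empty sublist, then $\row(f) \in W$, by
  induction on the number of factors. Indeed, if the factors are all equal,
  then $\row(f)$ is one of the chosen rows. Otherwise
  $f = g \, t_\beta t_\gamma$, where $\beta \neq \gamma$ and $g$ is the
  (possibly empty) product of the other factors. By~\eqref{eq:identity},
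  \begin{align*}
    f = \frac{g \, t_\beta - g \, t_\gamma}{\beta - \gamma},
  \end{align*}
  and $g \, t_\beta$ and $g \, t_\gamma$ are products of shorter non-empty
  sublists.

  A product of $d$ factors begins with $\iX^d$. Take the row of one such
  product for each $d = 1, \ldots, M$, and append the chosen rows of
  $\matr{J}_N$ in reverse order. These $N$ vectors of $W$ form an upper
  triangular matrix with ones on the diagonal, so $W = \GF{q}^N$.
\end{proof}

Any $L$ of these $q+1$ matrices, in any order, are $(L,N,q)$-UDMs, because we
may choose no rows from the others. Together with Th.~\ref{th:necessary}, this
completes the proof of the main theorem. We also recover the exact matrices
of~\cite[Th.~7]{GV}.

\begin{Corollary}
  Let $\alpha$ be a primitive element of $\GF{q}$. Put
  $\matr{A}_0 \defeq \matr{I}_N$ and $\matr{A}_1 \defeq \matr{J}_N$, and for
  $\ell \in [q-1]$ let $\matr{A}_{\ell+2}$ have the entry
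  $\binom{k}{n} \alpha^{\ell(k-n)}$ in row $n$ and column $k$, where
  $n, k \in [N]$. Then $\matr{A}_0, \ldots, \matr{A}_{L-1}$ are $(L,N,q)$-UDMs
  for every $L \leq q+1$.
\end{Corollary}

\begin{proof}
  There are $\binom{k}{n}$ ways to write $k+1$ as an ordered sum of $n+1$
  positive integers, so
  $t_\beta^{n+1} = \sum_{k \geq n} \binom{k}{n} \beta^{k-n} \iX^{k+1}$. Hence
  $\matr{A}_{\ell+2} = \matr{P}_{\alpha^\ell}$. Also
  $\matr{A}_0 = \matr{P}_0$, since $t_0 = \iX$. The elements
  $0, 1, \alpha, \ldots, \alpha^{q-2}$ are distinct, so
  Th.~\ref{th:construction} applies.
\end{proof}

\begin{Example}
  Let $q = 3$ and $N = 4$. Choose two rows of $\matr{P}_1$, one row of
  $\matr{P}_2$, and one row of $\matr{J}_4$, namely
  \begin{align*}
    \row(t_1) = (1,1,1,1), \quad
    \row(t_1^2) = (0,1,2,0), \quad
    \row(t_2) = (1,2,1,2), \quad
    (0,0,0,1).
  \end{align*}
  Two subtractions give
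  \begin{align*}
    \row(t_1 t_2)   &= \row(t_2) - \row(t_1) = (0,1,0,1), \\
    \row(t_1^2 t_2) &= \row(t_1 t_2) - \row(t_1^2) = (0,0,1,1).
  \end{align*}
  Placed between $(1,1,1,1)$ and $(0,0,0,1)$, these rows form the triangular
  matrix in the proof of Th.~\ref{th:construction}.
\end{Example}

\section{Concluding Remarks}
\label{sec:conclusions}

The two halves of the proof explain the number $q+1$ in the same way. Once one
matrix is $\matr{J}_N$, the proof of Th.~\ref{th:necessary} gives every other
matrix its own label $b_\ell / a_\ell \in \GF{q}$. The top row of
$\matr{P}_\beta$ begins with $1, \beta$, so the construction uses each label
once.

The proof of Th.~\ref{th:construction} also tells the receiver what to do.
Performing its subtractions and divisions on the received symbols yields a
triangular system for $\vect{u}$, which is solved by back substitution. The
only elements ever inverted are the differences $\beta - \gamma$, which is why
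the characteristic of the field plays no role.

\end{document}
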